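\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,ytableau}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\mm}{\mathsf{minimaj}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\SSYT}{\mathsf{SSYT}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sP}{\mathsf{p}}
\newcommand{\sS}{\mathsf{s}}
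\newcommand{\sB}{\mathsf{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\pol}{\mathrm{pol}}

\begin{document}

\title[The minimaj crystal and Theta operators]{The minimaj crystal extends to two Theta operators, but not to three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Delta Conjecture, Theta operators, minimaj statistic, crystal bases, Schur positivity}

\begin{abstract}
The minimaj crystal of Benkart et al.\ describes the specialization $q=0$ of $\Theta_{\se_l}\nabla\se_n$, the symmetric function of the Delta Conjecture. We extend it to an explicit area-preserving crystal on the Dyck paths of dinv zero that carry decorations on both rises and valleys. This gives a combinatorial Schur expansion of $\Theta_{\se_k}\Theta_{\se_l}\nabla\se_n$ at $q=0$. We then prove that $\Theta_{\se_k}\Theta_{\se_l}\nabla\se_n$ is Schur positive with no specialization, as is $\Theta_{\sS_\lambda}\nabla\se_n$ whenever $\lambda$ has at most two columns. Hence the crystal extends, though not canonically, to all decorated paths, with both area and dinv constant on components. The number two is optimal: Schur positivity fails for three operators and for three columns. This disproves a conjecture of D'Adderio, Iraci and Vanden Wyngaerd.
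\end{abstract}

\maketitle

\section{Introduction}

The Delta Conjecture of Haglund, Remmel and Wilson~\cite{HRW} generalizes the Shuffle Theorem~\cite{HHLRU,CM}. It gives two formulas for $\Delta'_{\se_{n-1}}\se_{n+l}$ as a sum over labelled Dyck paths weighted by $q^{\dinv}t^{\area}$, one with decorated rises and one with decorated valleys. At $q=0$ the valley formula becomes
\[
 \sum_{\pi\in\OP_{n+l,n}}t^{\mm(\pi)}\mathbf{x}^{\wt(\pi)},
\]
a sum over ordered multiset partitions with $n+l$ letters and $n$ blocks. Benkart, Colmenarejo, Harris, Orellana, Panova, Schilling and Yip~\cite{BCHOPSY} expanded this sum in Schur functions by constructing a type $A$ crystal on $\OP_{n+l,n}$ whose operators preserve $\mm$. Gillespie and Griffin~\cite{GG} later found another expansion, in terms of cocharge. Both results concern one kind of decoration and one of the two parameters.

The Delta Conjecture has since been enlarged and proved. D'Adderio, Iraci and Vanden Wyngaerd~\cite{DIV} introduced operators $\Theta_f$ for which $\Delta'_{\se_{n-1}}\se_{n+l}=\Theta_{\se_l}\nabla\se_n$. They conjectured that the functions $\Theta_{\se_k}\Theta_{\se_l}\nabla\se_n$ are the Frobenius characteristics of the diagonal coinvariants in two commuting and two anticommuting sets of variables. The rise formula was proved in~\cite{DM,BHMPS2}. Interdonato and Iraci~\cite{II} defined $\dinv$ on the set $\cP_{n,k,l}$ of labelled Dyck paths with $k$ decorated rises, $l$ decorated valleys and $n$ undecorated steps. Bai, Gu, Lin, Qiu and Zhang~\cite{BGLQZ} recently proved their conjecture, the \emph{Theta Theorem}
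\begin{equation}\label{eq.theta}
 \Theta_{\se_k}\Theta_{\se_l}\nabla\se_n=\sum_{P\in\cP_{n,k,l}}q^{\dinv(P)}t^{\area(P)}\mathbf{x}^{\wt(P)}
 \qquad(n\geqslant1,\ k,l\geqslant0),
\end{equation}
which contains the valley formula.

When $k=0$ or $l=0$, the function~\eqref{eq.theta} is Schur positive, because the rise formula is a sum of LLT polynomials. For $k,l\geqslant1$, Schur positivity has to our knowledge been open. The case $q=t=0$ is settled in~\cite{IRR}, and the specializations $q=1$ or $t=1$ are studied in~\cite{DIIP,HT}. At $t=0$, a monomial expansion is given in~\cite{INV}, the Schur coefficients of hook shapes are found in~\cite{Lentfer}, and the case $n=1$ is related to a family of graded algebras in~\cite{Zhu}. Much more is predicted by~\cite[Conjecture 10.5]{DIV}, which asserts in particular that
\begin{equation}\label{eq.conj}
 \Theta_{\sS_\lambda}\nabla\se_n\text{ is Schur positive for every partition }\lambda\text{ and every }n\geqslant1.
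\end{equation}

In this paper, we remove both restrictions from the theorem of~\cite{BCHOPSY}, and we show where the process stops. First, we construct an explicit crystal on the paths in $\cP_{n,k,l}$ of $\dinv$ zero, with $\area$ constant on components (Theorem~\ref{thm.crystal}). For $k=0$ it is the minimaj crystal. It yields a combinatorial rule for every Schur coefficient of~\eqref{eq.theta} at $q=0$.

Second, we prove~\eqref{eq.conj} for all $\lambda$ with at most two columns (Theorem~\ref{thm.two}). So~\eqref{eq.theta} is Schur positive for all $n,k,l$, and our crystal extends to all of $\cP_{n,k,l}$ with both $\area$ and $\dinv$ preserved. In positive $\dinv$ this is only an existence statement. Explicit operators there would give a combinatorial Schur expansion of $\nabla\se_n$, and we do not solve that problem.

Third, we disprove~\eqref{eq.conj} (Theorem~\ref{thm.three}). For instance, in both
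\[
 \Theta_{\sS_{(3,3,3,2)}}\nabla\se_1\qquad\text{and}\qquad\Theta_{\se_4}\Theta_{\se_4}\Theta_{\se_3}\nabla\se_1
\]
the coefficient of $\sS_{(4,4,4)}$ has constant term $-1$. Thus no graded crystal can have these characters, whatever its underlying set. The proofs of the three theorems do not use~\eqref{eq.theta}; it enters only in Corollaries~\ref{cor.schur} and~\ref{cor.full}.

Section~\ref{sec.paths} introduces the paths and their statistics. In Section~\ref{sec.bijection} we encode the paths of $\dinv$ zero by tuples of tableaux, following the strategy of~\cite{BCHOPSY} with ribbons replaced by thicker skew shapes. The crystal is defined in Section~\ref{sec.crystal}. Section~\ref{sec.positive} treats arbitrary $\dinv$, and Section~\ref{sec.three} contains the counterexamples.

\section{Decorated paths and the area and dinv statistics}\label{sec.paths}

We use the definitions of~\cite{II}, in the form given in~\cite[Section 2.2]{BGLQZ}. A \emph{decorated path} $P=(a,w,R,V)$ has steps $1,\dots,N$. Step $i$ has a \emph{level} $a_i\geqslant0$ and a \emph{label} $w_i\in\ZZ_{>0}$, where $a_1=0$ and $a_i\leqslant a_{i-1}+1$. A step $i\geqslant2$ is a \emph{rise} if $a_i=a_{i-1}+1$ and a \emph{valley} otherwise. The set $R$ consists of rises and the set $V$ consists of valleys. We require
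\begin{equation}\label{eq.labels}
 w_{i-1}<w_i\quad\text{if $i$ is a rise, or if $i\in V$ and $a_i=a_{i-1}$.}
\end{equation}
The set $\cP_{n,k,l}$ consists of the paths with $|R|=k$, $|V|=l$ and $N=n+k+l$. The weight $\wt(P)$ records the multiplicities of the labels.

For $j\in V$, let $p$ be the last step before $j$ of level $a_j$. We call $j$ a \emph{star} if $p+1\in R$, and write $V^*$ for the set of stars. A pair $i<j$ is an \emph{inversion} in each of the following cases:
\begin{enumerate}
\item $i\notin V$, $a_i=a_j$ and $w_i<w_j$;
\item $i\notin V$, $a_i=a_j+1$ and $w_i>w_j$;
\item $i\in V^*$, $j\in V$, $a_i=a_j$ and $w_i<w_j$;
\item $i\in V^*$, $j\notin V$, $a_i=a_j$ and $w_i>w_j$.
\end{enumerate}
Let $\inv(j)$ be the number of inversions $(i,j)$. For $j\in V$ put
\[
 \rho(j)=\inv(j)-\#\{i\in R\mid i<j,\ a_i=a_j+1\}.
\]
With $\chi$ denoting the truth value, the two statistics are
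\begin{equation}\label{eq.stats}
 \area(P)=\sum_{i\notin R}a_i,\qquad
 \dinv(P)=\sum_{j\notin V}\inv(j)+\sum_{j\in V}\bigl(\rho(j)-\chi(j\notin V^*)\bigr).
\end{equation}
In proving that $\dinv\geqslant0$, Interdonato and Iraci~\cite[Section 3]{II} show that $\rho(j)\geqslant\chi(j\notin V^*)$ for every $j\in V$. So every summand of $\dinv(P)$ is nonnegative. Let
\[
 \cZ_{n,k,l}=\{P\in\cP_{n,k,l}\mid\dinv(P)=0\}.
\]

\begin{example}\label{ex.path}
We mark the steps of $R$ by $*$ and those of $V$ by $\bullet$. Consider
\[
 \begin{array}{c|llllllllll}
 w&5&3&4^\bullet&6^*&2^\bullet&4&5^\bullet&1^\bullet&2^*&2^\bullet\\
 a&0&0&0&1&0&1&1&0&1&0
 \end{array}
\]
Here $V=\{3,5,7,8,10\}$ and $V^*=\{5,10\}$. On $V$ the values of $\rho$ are $1,0,1,1,0$, and no inversion ends outside $V$. So this path lies in $\cZ_{3,2,5}$. Its area is $2$.
\end{example}

Write $V_h$ and $R_h$ for the steps of level $h$ in $V$ and in $R$, and $U_h$ for the steps of level $h$ outside $V$. The first step of each level $h$ is step $1$ or a rise, so it lies in $U_h$.

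\begin{lemma}\label{lem.zero}
A path has $\dinv$ zero if and only if the following hold.
\begin{itemize}
\item[(Z1)] For every $h$, the steps of $U_h$ precede all steps of level $h+1$, and their labels weakly decrease.
\item[(Z2)] For every $j\in V$, we have $\rho(j)=\chi(j\notin V^*)$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq.stats}, we must show that (Z1) holds exactly when $\inv(j)=0$ for all $j\notin V$. A star of level $h$ comes after a step of level $h+1$. Hence (Z1) excludes inversions of types (1), (2) and (4) ending outside $V$.

Conversely, suppose there are no such inversions. The labels on $U_h$ weakly decrease by (1). Let $i$ be the first step of level $h+1$, and suppose that some $j\in U_h$ follows it. By (2), $w_j\geqslant w_i>w_{i-1}$. Let $p$ be the last step before $i$ that is not in $V$. All steps before $i$ have level at most $h$, and $p+1,\dots,i-1$ are valleys, so $a_p=\dots=a_{i-1}=h$. Now~\eqref{eq.labels} gives $w_p\leqslant w_{i-1}<w_j$. Thus $(p,j)$ is an inversion, a contradiction.
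\end{proof}

\section{Bijection with columns and a skew tableau}\label{sec.bijection}

We draw tableaux in English notation and write $\SSYT(\gamma)$ for the set of semistandard tableaux of skew shape $\gamma$. A \emph{type} $\tau$ consists of an integer $H\geqslant0$ and integers
\[
 m_h\geqslant1,\ \ c_h\geqslant0\quad(0\leqslant h\leqslant H),\qquad
 0\leqslant g_h<m_h,\ \ \varepsilon_h\in\{0,1\}\quad(1\leqslant h\leqslant H).
\]
We set $g_{H+1}=0$. The skew shape $\gamma(\tau)$ has rows $0,1,\dots,H$ from top to bottom, where row $h$ has $m_h+g_{h+1}$ cells and rows $h-1$ and $h$ share exactly $g_h+1$ columns. A column of $c_H$ further cells hangs below the first cell of row $H$. Let $\mathcal{T}_{n,k,l}$ be the set of types with
\[
 \sum_h m_h=n+k,\qquad\sum_h(g_h+\varepsilon_h)=k,\qquad\sum_h g_h+\sum_h c_h=l,
\]
and define
\begin{equation}\label{eq.areatype}
 \area(\tau)=\sum_{h=1}^H h\,(m_h-g_h-\varepsilon_h+g_{h+1}+c_h).
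\end{equation}

Call a star of level $h$ \emph{inner} if some later step has level $h+1$.

\begin{proposition}\label{prop.bijection}
There is a weight-preserving bijection
\[
 \varphi\colon\cZ_{n,k,l}\longrightarrow\bigsqcup_{\tau\in\mathcal{T}_{n,k,l}}\SSYT(1^{c_0})\times\dots\times\SSYT(1^{c_{H-1}})\times\SSYT(\gamma(\tau)),
\]
sending $P$ to the tuple $(C_0,\dots,C_{H-1},T)$ defined as follows.
\begin{itemize}
\item[(i)] $H$ is the largest level, $m_h=|U_h|$, $g_{h+1}$ is the number of inner stars of level $h$, $\varepsilon_h=|R_h|-g_h$, and $c_h=|V_h|-g_{h+1}$.
\item[(ii)] Row $h$ of $T$ contains the labels of $U_h$ and of the inner stars of level $h$, sorted.
\item[(iii)] The column $C_h$ contains the remaining labels of $V_h$, sorted. The last column $C_H$ is the part of $T$ that hangs below row $H$.
\end{itemize}
Moreover $\area(P)=\area(\tau)$.
\end{proposition}

\begin{example}\label{ex.phi}
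In Example~\ref{ex.path}, step $5$ is the only inner star. We have $H=1$, $(m_0,m_1)=(2,3)$, $g_1=\varepsilon_1=1$, $(c_0,c_1)=(3,1)$, and
\ytableausetup{boxsize=1.1em}
\[
 \varphi(P)=\ytableaushort{1,2,4}\ \times\ \ytableaushort{\none235,246,5}\;.
\]
\end{example}

For the proof we cut a path into overlapping pieces, each involving two adjacent levels.

\begin{definition}
A \emph{layer} is a word in positive integers in which each letter is declared \emph{lower}, \emph{valley} or \emph{upper}, and some upper letters are \emph{marked}, subject to the conditions below. A valley letter is \emph{starred} if it immediately follows a maximal run of upper letters whose first letter is marked.
\begin{itemize}
\item[(L1)] The word begins with a lower letter, and all lower letters precede all upper letters. The lower letters weakly decrease, and so do the upper letters.
\item[(L2)] A valley or upper letter that immediately follows a lower or valley letter is strictly larger than that letter.
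\item[(L3)] Every marked letter immediately follows a lower or valley letter.
\item[(L4)] For a valley letter $d$, count among the letters before it
\[
 \rho(d)=\#\{\text{lower or starred letters}<d\}+\#\{\text{upper letters}>d\}-\#\{\text{marked letters}\}.
\]
Then $\rho(d)=0$ if $d$ is starred, and $\rho(d)=1$ otherwise.
\end{itemize}
\end{definition}

Given a path, let $L_h$ be the subword of its labels on $U_h\cup V_h\cup U_{h+1}$. The three sets give the lower, valley and upper letters respectively, and the steps of $R_{h+1}$ are marked.

\begin{lemma}\label{lem.glue}
The map $P\mapsto(L_0,\dots,L_H)$ is a bijection from the paths with $\dinv$ zero and largest level $H$ to the sequences of layers in which $L_H$ has no upper letters and, for $h<H$, the upper letters of $L_h$ are the lower letters of $L_{h+1}$.
\end{lemma}

\begin{proof}
For the moment, drop~\eqref{eq.labels} and the condition on $\dinv$, and allow $R$ to be any subset of $U_1\cup\dots\cup U_H$. Of (L1)--(L4), keep only the requirement that each word begin with a lower letter.

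Let $P_h$ be the subsequence of steps of level at least $h$, so that $P_H=L_H$ and $P_0=P$. Cut $P_{h+1}$ into blocks just before each step of $U_{h+1}$. After a step of level at most $h$, the next step of larger level than $h$ is a rise in $U_{h+1}$. So the blocks are contiguous in $P$, and $P_h$ arises from $L_h$ by replacing each upper letter with its block. Conversely, apply this recipe to any matching sequence of words. The result starts at level $0$, and its level increases by at most one at a time. A valley letter of $L_h$ keeps its predecessor in $P_h$ at all later stages, so it becomes a valley. Thus the relaxed map is a bijection.

Next, let $j\in V_h\cup U_{h+1}$ immediately follow a step $i$ of level $h$ in $L_h$. We claim that $j=i+1$. Otherwise step $i+1$ is not in $L_h$, so its level is less than $h$. The next step of level at least $h$ is then a rise in $U_h$ lying strictly between $i$ and $j$, which is impossible.

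By the claim, \eqref{eq.labels} is equivalent to (L2) for all $h$, and $R$ consists of rises exactly when (L3) holds for all $h$. The stars are then the starred letters, and the two definitions of $\rho$ agree. Finally (Z1) is (L1) and (Z2) is (L4), so Lemma~\ref{lem.zero} completes the proof.
\end{proof}

\begin{lemma}\label{lem.layer}
Consider the layers with lower letters $b_1\geqslant\dots\geqslant b_m$ and upper letters $b'_1\geqslant\dots\geqslant b'_{m'}$.
\begin{itemize}
\item[(a)] If $m'=0$, recording the valley letters gives a bijection with the finite sets of integers larger than $b_m$.
\item[(b)] If $m'\geqslant1$, these layers are in bijection with the following data: integers $0\leqslant g<m'$ and $\varepsilon\in\{0,1\}$, a finite set $C\subset\ZZ_{>0}$, and positive integers $b_{m+1},\dots,b_{m+g}$ such that
\begin{equation}\label{eq.overlap}
 b_m\geqslant b_{m+1}\geqslant\dots\geqslant b_{m+g},\qquad b_{m+i}<b'_{i+1}\quad(0\leqslant i\leqslant g).
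\end{equation}
Here $b_{m+1},\dots,b_{m+g}$ are the starred letters that precede some upper letter, $C$ consists of the other valley letters, and $g+\varepsilon$ letters are marked.
\end{itemize}
\end{lemma}

\begin{proof}
Put $b_0=\infty$. Let $d$ be a valley letter that precedes all upper letters, and let $b_i$ be the last lower letter before it. Then (L4) says exactly that $d\in(b_i,b_{i-1}]$. Consecutive valley letters increase by (L2). This proves (a).

For (b), write the part of the layer from $b'_1$ onward as $\beta_1\delta_1\cdots\beta_p\delta_p$. The $\beta_i$ are the maximal runs of upper letters, the $\delta_i$ are increasing runs of valley letters, and only $\delta_p$ may be empty. By (L3), only the first letter of a run $\beta_i$ can be marked. Let $i<p$. A letter $d$ of $\delta_i$ is smaller than the first letter of $\beta_{i+1}$, hence smaller than all earlier upper letters. Therefore
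\begin{equation}\label{eq.rho}
 \rho(d)=u_i+\#\{\text{earlier lower or starred letters}<d\},
\end{equation}
where $u_i$ is the number of unmarked letters in $\beta_1\cdots\beta_i$.

If $\beta_i$ begins with a marked letter, then the first letter of $\delta_i$ is starred, and both terms of~\eqref{eq.rho} vanish for it. So the indices $i<p$ of this kind are $1,\dots,g$ for some $g\geqslant0$, and for these $\beta_i$ is the single marked letter $b'_i$. Call the starred letter after it $b_{m+i}$. Then~\eqref{eq.overlap} follows from~\eqref{eq.rho} and (L2). For $g<i<p$ the run $\beta_i$ is unmarked and $u_i\leqslant1$. Hence either $p=g+1$, or $p=g+2$ and $\beta_{g+1}$ is the single unmarked letter $b'_{g+1}$. Let $\varepsilon=1$ if $\beta_p$ begins with a marked letter, and $\varepsilon=0$ otherwise. The layer has the form
\begin{equation}\label{eq.form}
 b_1A_1\cdots b_mA_m\ \ b'_1\,b_{m+1}A_{m+1}\ \cdots\ b'_g\,b_{m+g}A_{m+g}\ \ b'_{g+1}\,A_{m+g+1}\,b'_{g+2}\cdots b'_{m'}\ A_\infty,
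\end{equation}
where the $A$'s are increasing words of valley letters, possibly empty. The marked letters are $b'_1,\dots,b'_g$ and, if $\varepsilon=1$, the first letter of the last run of upper letters.

It remains to decide when a word~\eqref{eq.form} satisfying~\eqref{eq.overlap} is a layer. Set $b_{m+g+1}=b'_{m'+1}=0$. The intervals $I_i=(b_i,b_{i-1}]$ for $1\leqslant i\leqslant m+g+1$ partition $\ZZ_{>0}$. By the first paragraph and~\eqref{eq.rho}, the conditions (L2) and (L4) before $A_\infty$ amount to
\begin{equation}\label{eq.place}
 A_i\subseteq I_i\quad(i<m),\qquad A_{m+i}\subseteq\{d\in I_{m+i}\mid d<b'_{i+1}\}\quad(0\leqslant i\leqslant g+1).
\end{equation}
For a letter $d$ of $A_\infty$, put
\[
 \nu(d)=\#\{1\leqslant i\leqslant m+g\mid b_i<d\}+\#\{i\mid b'_i>d\}.
\]
If $\varepsilon=0$, then $d$ is not starred and $\rho(d)=\nu(d)-g$. If $\varepsilon=1$, the first letter of $A_\infty$ is starred and has $\rho(d)=\nu(d)-g-1$. It is smaller than the later letters, so these have $\rho(d)=\nu(d)-g$. In all cases (L4) says that $\nu(d)=g+1$.

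For $d\in I_{m+i}$, the first term of $\nu(d)$ is $g+1-i$. So $\nu(d)=g+1$ means that exactly $i$ upper letters exceed $d$. This forces $i\geqslant0$. If $i\geqslant1$, then $d\leqslant b_{m+i-1}<b'_i$ holds automatically. Thus $d$ is allowed in $A_\infty$ if and only if $i\geqslant0$ and $d\geqslant b'_{i+1}$. Comparing with~\eqref{eq.place}, every positive integer is allowed in exactly one of the $A$'s. Their union $C$ is therefore an arbitrary finite set, and it determines each of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.bijection}]
By Lemma~\ref{lem.glue}, a path of $\dinv$ zero is given by nonempty weakly decreasing sequences of labels on $U_0,\dots,U_H$, together with an independent choice of a layer $L_h$ for each $h$. For $h<H$, Lemma~\ref{lem.layer}(b) encodes $L_h$ by $g_{h+1}$, $\varepsilon_{h+1}$, an arbitrary column $C_h$, and the labels of the inner stars of level $h$. Row $h$ of $T$ is $b_{m+g},\dots,b_1$ in the notation of that lemma. Condition~\eqref{eq.overlap} says that this row weakly increases and that its first $g+1$ entries are smaller than the entries below them. By Lemma~\ref{lem.layer}(a), the layer $L_H$ is encoded by a column $C_H$ whose entries exceed the first entry of row $H$. Together these conditions say precisely that $T$ is semistandard. Finally, level $h\geqslant1$ has $m_h+g_{h+1}+c_h$ steps, of which $g_h+\varepsilon_h$ lie in $R$. This gives~\eqref{eq.areatype}.
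\end{proof}

\section{Crystal on paths of dinv zero}\label{sec.crystal}

\subsection{Crystal structure}
Fix $r\geqslant1$. A superscript $(r)$ restricts all labels and entries to $\{1,\dots,r\}$. In a word, match letters $i+1$ with later letters $i$ as opening and closing parentheses. The operator $f_i$ turns the last unmatched $i$ into $i+1$, and $e_i$ turns the first unmatched $i+1$ into $i$. Either gives $0$ if the required letter does not exist.

Read a skew tableau by rows, from the bottom row up and from left to right in each row. Read a tuple of tableaux by concatenation. The operators $e_i,f_i$ then act on the tuples of semistandard tableaux of given shapes. Each connected component is isomorphic to a highest weight $\mathfrak{sl}_r$-crystal $B(\lambda)$, whose character is $\sS_\lambda(x_1,\dots,x_r)$; see~\cite{BS}. Define operators on $\cZ^{(r)}_{n,k,l}$ by
\[
 \tilde e_i=\varphi^{-1}e_i\,\varphi,\qquad\tilde f_i=\varphi^{-1}f_i\,\varphi\qquad(1\leqslant i<r),
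\]
keeping the type fixed. The map $\varphi^{-1}$ is explicit: \eqref{eq.form} and~\eqref{eq.place} give the layers, and the proof of Lemma~\ref{lem.glue} assembles them.

\begin{theorem}\label{thm.crystal}
With the operators $\tilde e_i,\tilde f_i$, the set $\cZ^{(r)}_{n,k,l}$ is an $\mathfrak{sl}_r$-crystal whose components are highest weight crystals. The operators preserve $\area$ and the number of undecorated steps of level $0$. For $k=0$, this crystal is isomorphic to the crystal of~\cite{BCHOPSY} on $\OP^{(r)}_{n+l,n}$, by a bijection that takes $\area$ to $\mm$.
\end{theorem}

\begin{proof}
The first two assertions follow from Proposition~\ref{prop.bijection}, since the two statistics equal $\area(\tau)$ and $m_0$.

In~\cite[Proposition 3.1]{BCHOPSY}, the set $\OP_{n+l,n}$ is divided into classes indexed by integers $d_j\geqslant i_j\geqslant1$ for $1\leqslant j\leqslant\ell+1$, with $\sum i_j=n$ and $\sum d_j=n+l$. On such a class, $\mm=\sum_j(\ell+1-j)d_j$. The class is put in bijection with the tuples consisting of columns of heights $d_{\ell+1}-i_{\ell+1},\dots,d_2-i_2$ and a ribbon with rows $(1^{d_1-i_1},i_1,\dots,i_{\ell+1})$ from bottom to top. The crystal of~\cite{BCHOPSY} is transported from these tuples. For $k=0$, all $g_h$ and $\varepsilon_h$ vanish. Setting $\ell=H$, $i_{H+1-h}=m_h$ and $d_{H+1-h}=m_h+c_h$ identifies our tuples with theirs, and~\eqref{eq.areatype} with $\mm$.
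\end{proof}

\begin{example}
The tuple in Example~\ref{ex.phi} has reading word $421\,5\,246\,235$. The operator $e_1$ changes the $2$ in row $1$ of $T$ into a $1$. The letter $1$ of $C_0$ now belongs to $A_\infty$, and $\tilde e_1(P)$ is
\[
 \begin{array}{c|llllllllll}
 w&5&3&4^\bullet&6^*&2^\bullet&4^*&5^\bullet&1&1^\bullet&2^\bullet\\
 a&0&0&0&1&0&1&1&1&0&0
 \end{array}
\]
Both the underlying Dyck path and the decorations have changed, but the area is still $2$.
\end{example}

\subsection{Schur expansion}
Taking characters in Proposition~\ref{prop.bijection} and Theorem~\ref{thm.crystal}, and using~\eqref{eq.theta}, we obtain the following.

\begin{corollary}\label{cor.schur}
For $r\geqslant n+k+l$,
\[
 \Theta_{\se_k}\Theta_{\se_l}\nabla\se_n\big|_{q=0}
 =\sum_{\tau\in\mathcal{T}_{n,k,l}}t^{\area(\tau)}\,\sS_{\gamma(\tau)}\prod_{h=0}^{H-1}\se_{c_h}
 =\sum_{\substack{P\in\cZ^{(r)}_{n,k,l}\\ \tilde e_i(P)=0\text{ for all }i}}t^{\area(P)}\,\sS_{\wt(P)}.
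\]
\end{corollary}

Since $\Theta_{\se_k}\Theta_{\se_l}\nabla\se_n$ is symmetric in $q$ and $t$, this also expands the specialization $t=0$ studied in~\cite{INV,Lentfer}.

\begin{example}
The eleven types in $\mathcal{T}_{2,1,1}$ give
\[
 \Theta_{\se_1}\Theta_{\se_1}\nabla\se_2\big|_{q=0}=(1+t)\bigl(\sS_{31}+(1+t)\sS_{22}+(1+t)^2\sS_{211}+(t+t^2+t^3)\sS_{1111}\bigr).
\]
\end{example}

\section{Schur positivity for arbitrary dinv}\label{sec.positive}

Let $\Lambda$ be the ring of symmetric functions over $\QQ(q,t)$, with its usual involution $\omega$, and put $M=(1-q)(1-t)$. An element is \emph{Schur positive} if its Schur coefficients lie in $\NN[q,t]$. The operators $\Delta_f$ and $\Delta'_f$ multiply the modified Macdonald polynomial $\widetilde H_\mu$ by $f[B_\mu]$ and $f[B_\mu-1]$, where $B_\mu=\sum_{(i,j)\in\mu}q^{i-1}t^{j-1}$. In degree $n$ we have $\nabla=\Delta_{\se_n}$. In positive degree,
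\[
 \Pi=\sum_{k\geqslant0}(-1)^k\Delta'_{\se_k}\qquad\text{and}\qquad\Theta_f=\Pi\,f[X/M]\,\Pi^{-1}.
\]
We write $\Theta(u)=\sum_ku^k\Theta_{\se_k}$, and $E(u)$ for multiplication by $\sum_ku^k\se_k[X/M]$.

\subsection{Negu\c{t} operators}
For $a\in\ZZ$, define the operator $D_a$ of degree $a$ by
\begin{equation}\label{eq.Da}
 \sum_a\zeta^aD_aF=\Bigl(\sum_{k\geqslant0}\zeta^k\se_k\Bigr)\cdot F\big|_{\sP_k\mapsto\sP_k+(-\zeta)^{-k}(1-q^k)(1-t^k)}.
\end{equation}
For $b\in\ZZ^m$, the \emph{Negu\c{t} operator}~\cite{Negut,BHMPS1,BBD} is
\begin{equation}\label{eq.Db}
 D_b=\sum_{j\in\NN^{m-1}}(qt)^{|j|}D_{b_1+j_1}D_{b_2-j_1+j_2}\cdots D_{b_m-j_{m-1}}.
\end{equation}
For degree reasons the sum is finite on each element of $\Lambda$. Since $D_a1=\se_a$, we have $D_{(b,0)}1=D_b1$. The substitution in~\eqref{eq.Da} multiplies $\sum_ku^k\se_k[X/M]$ by $1-u/\zeta$. Hence
\begin{equation}\label{eq.Econj}
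 E(u)D_bE(u)^{-1}=\sum_{c\in\NN^m}u^{|c|}D_{b+c}.
\end{equation}

Let $y,z$ be noncommuting letters, and let $\mathcal W$ be the span of the words that begin with $y$ and end with $z$. Define $D$ linearly on $\mathcal W$ by $D(y^{b_1}z\cdots y^{b_m}z)=D_b$.

For a Laurent polynomial $\phi$ in $x_1,\dots,x_m$, put
\[
 \cH_m[\phi]=\sum_{\sigma\in S_m}\sigma\left(\frac{\phi\,\prod_{i+1<j}(1-qt\,x_i/x_j)}{\prod_{i<j}(1-x_j/x_i)(1-q\,x_i/x_j)(1-t\,x_i/x_j)}\right).
\]
Expanded in $q$ and $t$, this is a formal sum of irreducible $GL_m$-characters $\chi_\nu$. Its \emph{polynomial part}, indicated by the subscript $\pol$, is obtained by discarding the terms with $\nu_m<0$ and replacing each remaining $\chi_\nu$ by $\sS_\nu\in\Lambda$. We use three results of Blasiak, Haiman, Morse, Pun and Seelinger.

\begin{itemize}
\item[(I)] \cite[Section 3]{BHMPS1} We have $\omega(D_b1)=\cH_m[x^b]_\pol$.
\item[(II)] \cite[Sections 4.3 and 4.4]{BHMPS2} Let $\partial_k$ be the derivation with $\partial_ky=yz^k$ and $\partial_kz=0$. Then
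\[
 [\Delta_{\sP_k},D(W)]=D(\partial_kW)\qquad(W\in\mathcal W,\ k\geqslant1).
\]
In their language, $D(yz^{a_1}\cdots yz^{a_N})$ is the transposed Negu\c{t} element with indices $a_1,\dots,a_N$, and its commutator with $\Delta_{\sP_k}$ is the sum over all ways of raising one index by $k$.
\item[(III)] \cite[Section 5]{BHMPS2} For $0\leqslant j<m$, the stable form of the Extended Delta Theorem gives
\[
 \cH_m\bigl[x_1\cdots x_m\,\se_j(x_2^{-1},\dots,x_m^{-1})\bigr]=\sum_{a\in\NN^{m-1}}\ \sum_{\substack{J\subseteq\{1,\dots,m-1\}\\|J|=j}}t^{|a|}q^{h_J(a)}\,\mathcal L_{((0,a)+1^m)/((a,0)+\mathbf 1_J)}.
\]
Here $\mathbf 1_J$ is the indicator vector of $J$, the $h_J(a)$ are certain integers, and $\mathcal L_{\beta/\alpha}$ is an LLT series. These series satisfy $x_1\cdots x_m\,\mathcal L_{\beta/\alpha}=\mathcal L_{(\beta+1^m)/\alpha}$. The polynomial part of $\mathcal L_{\beta/\alpha}$ is either zero or, in $m$ variables, a power of $q$ times the LLT polynomial of a tuple of rows evaluated at $q^{-1}$.
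\end{itemize}

\subsection{Theta operators as substitutions}
Commutation relations between Theta operators and Negu\c{t} operators were found by D'Adderio, Interdonato, Iraci and Pagaria~\cite{DIIP}, by means of an endomorphism of the Dyck path algebra. The next proposition is a version of their relations. We include a short derivation from (II).

\begin{proposition}\label{prop.subst}
We have $\nabla\se_n=D((yz)^n)1$. There is a substitution $\theta_u$ of the letters $y,z$ by power series in $u$ such that
\[
 \theta_u(yz)=(1-uy)^{-1}yz,\qquad\theta_u(y)=y+uy(1-uy)^{-1}yz,
\]
and $\Theta(u)D(W)1=D(\theta_uW)1$ for all $W\in\mathcal W$.
\end{proposition}

\begin{proof}
Let $s$ be a formal variable, and put
\[
 \Delta(s)=\sum_k(-s)^k\Delta_{\se_k}=\exp\Bigl(-\sum_{k\geqslant1}s^k\Delta_{\sP_k}/k\Bigr).
\]
By (II), conjugating $D(W)$ by $\Delta(s)$ applies to $W$ the substitution $\delta\colon y\mapsto y(1-sz)$, $z\mapsto z$. Take $W=y^nz$, act on $1$, and extract the coefficient of $(-s)^n$. This gives $\nabla\se_n=D((yz)^nz)1=D((yz)^n)1$.

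By~\eqref{eq.Econj}, conjugation by $E(u)$ applies the substitution $\eta\colon y\mapsto y$, $z\mapsto(1-uy)^{-1}z$. So conjugation by $G=\Delta(s)E(u)\Delta(s)^{-1}$ applies $\theta=\delta\eta\delta^{-1}$, and
\begin{equation}\label{eq.G}
 G\,D(W)1=D(\theta W)\,G1.
\end{equation}
Put $c=y(1-sz)$. Then $\theta(c)=c$ and $\theta(z)=(1-uc)^{-1}z$. Since $1-uc-sz=(1-uy)(1-sz)$,
\[
 \theta(y)=c\,(1-s\,\theta(z))^{-1}=c\,(1-uc-sz)^{-1}(1-uc)=y(1-uy)^{-1}(1-uc).
\]
Thus the coefficient of each power of $u$ in $\theta W$ is a polynomial in $s$. Let $\theta_u$ be the specialization of $\theta$ at $s=1$. It satisfies the two stated formulas.

Each coefficient of $u$ in~\eqref{eq.G} is an identity of rational functions of $s$. In positive degree we have $\Delta(s)=(1-s)\sum_k(-s)^k\Delta'_{\se_k}$, and the last sum becomes the invertible operator $\Pi$ at $s=1$. So at $s=1$ the left side of~\eqref{eq.G} becomes $\Theta(u)D(W)1$, while $G1=\Delta(s)E(u)1$ becomes $1$.
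\end{proof}

\subsection{Two columns}
Two applications of Proposition~\ref{prop.subst} produce a sum of Negu\c{t} operators whose individual terms have no evident positivity. The point is to group them into series that are dual to those in (III).

\begin{lemma}\label{lem.dual}
For $0\leqslant j<m$, every coefficient of $\cH_m[\se_j(x_1,\dots,x_{m-1})]$ in the basis $q^at^b\chi_\nu$ is nonnegative.
\end{lemma}

\begin{proof}
LLT polynomials are Schur positive~\cite{GH}; for tuples of rows see also~\cite[Section 5.3]{HHLRU}. Any given $\chi_\nu$ becomes a polynomial character after multiplication by a large power of $x_1\cdots x_m$. So by the two properties listed in (III), all coefficients of $\mathcal L_{\beta/\alpha}$ are nonnegative. Hence the same holds for $\cH_m[\se_j(x_2^{-1},\dots,x_m^{-1})]$.

Now apply the involution $\iota\colon x_i\mapsto x_{m+1-i}^{-1}$. It permutes the ratios $x_i/x_j$ with $i<j$, preserves $j-i$, and normalizes $S_m$. Therefore $\iota\,\cH_m[\phi]=\cH_m[\iota\phi]$. It sends each irreducible character to its dual, and it sends $\se_j(x_2^{-1},\dots,x_m^{-1})$ to $\se_j(x_1,\dots,x_{m-1})$.
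\end{proof}

\begin{theorem}\label{thm.two}
Let $n\geqslant1$ and $k\geqslant l\geqslant0$, and let $(k,l)'$ be the partition with columns of heights $k$ and $l$. Writing $m=n+j$ in the $j$-th summand, we have
\begin{equation}\label{eq.two}
 \omega\,\Theta_{\sS_{(k,l)'}}\nabla\se_n=\sum_{j=0}^{l}\Bigl(x_1\cdots x_m\;\sS_{(k-j,l-j)}(x_1,\dots,x_m)\;\cH_m[\se_j(x_1,\dots,x_{m-1})]\Bigr)_\pol.
\end{equation}
Consequently $\Theta_{\sS_{(k,l)'}}\nabla\se_n$ and $\Theta_{\se_k}\Theta_{\se_l}\nabla\se_n$ are Schur positive.
\end{theorem}

\begin{proof}
Put $K=(1-uy)^{-1}(1-vy)^{-1}$. By Proposition~\ref{prop.subst},
\[
 1-u\,\theta_v(y)=(1-vy)^{-1}\bigl(K^{-1}-uv\,y^2z\bigr),
\]
and so
\[
 \theta_v\theta_u(yz)=\bigl(1-u\,\theta_v(y)\bigr)^{-1}(1-vy)^{-1}yz=\sum_{i\geqslant0}\bigl(uv\,Ky^2z\bigr)^i\,Kyz.
\]
The $n$-th power of this series is the sum of all products of $n$ factors $Kyz$ and some number $j$ of factors $uv\,Ky^2z$, in which the last factor is $Kyz$. Such a product has $m=n+j$ factors, and the positions of the $j$ factors of the second kind form an arbitrary $j$-subset of $\{1,\dots,m-1\}$. By (I),
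\[
 \omega\,\Theta(u)\Theta(v)\nabla\se_n=\sum_{j\geqslant0}(uv)^j\,\cH_m\left[\frac{x_1\cdots x_m\;\se_j(x_1,\dots,x_{m-1})}{\prod_{i=1}^m(1-ux_i)(1-vx_i)}\right]_\pol.
\]
Symmetric factors can be moved outside $\cH_m$. The Cauchy identities give
\[
 \Theta(u)\Theta(v)=\sum_\lambda\sS_\lambda(u,v)\,\Theta_{\sS_{\lambda'}},\qquad
 \frac{(uv)^j}{\prod_i(1-ux_i)(1-vx_i)}=\sum_\mu\sS_{\mu+(j,j)}(u,v)\,\sS_\mu(x),
\]
where $\lambda$ and $\mu$ have at most two rows. Comparing coefficients of $\sS_{(k,l)}(u,v)$ proves~\eqref{eq.two}.

A product of irreducible $GL_m$-characters is a nonnegative sum of irreducible characters. So by Lemma~\ref{lem.dual}, the Schur coefficients in~\eqref{eq.two} have nonnegative expansions in $q$ and $t$. They are polynomials with integer coefficients by~\eqref{eq.Da} and~\eqref{eq.Db}. Finally, $\se_k\se_l=\sum_{i=0}^l\sS_{(k+i,l-i)'}$.
\end{proof}

\begin{corollary}\label{cor.full}
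The crystal of Theorem~\ref{thm.crystal} extends to an $\mathfrak{sl}_r$-crystal on $\cP^{(r)}_{n,k,l}$ whose components are highest weight crystals, with $\area$ and $\dinv$ constant on each component. For $k\geqslant l\geqslant1$, the crystal $\cP^{(r)}_{n,k+1,l-1}$ is isomorphic to a union of components of $\cP^{(r)}_{n,k,l}$, by a map that preserves both statistics.
\end{corollary}

\begin{proof}
Fix a value of $\area$ and a positive value of $\dinv$. By~\eqref{eq.theta} and Theorem~\ref{thm.two}, the paths with these values have the same weight generating function as a disjoint union of crystals $B(\lambda)$. Transport the crystal structure along any weight-preserving bijection. The second assertion follows from Theorem~\ref{thm.two} and $\se_k\se_l-\se_{k+1}\se_{l-1}=\sS_{(k,l)'}$.
\end{proof}

\section{Failure of Schur positivity for three Theta operators}\label{sec.three}

In this section we compute $\Theta_f\nabla\se_n$ at $q=t=0$ for every $f$. At this point $\omega D_a\omega$ becomes the Bernstein operator $\sB_a$. We recall two facts from~\cite[I.5, Example 29]{Mac}. The product $\sB_{b_1}\cdots\sB_{b_m}$ is an alternating function of $(b_1-1,\dots,b_m-m)$, and for a partition $b$ it sends $1$ to $\sS_b$.

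Let $\nu$ be a nonempty partition with Durfee square of side $d$. Straightening $(0,\nu_1,\nu_2,\dots)$ gives
\begin{equation}\label{eq.B0}
 \sB_0\,\sS_\nu=\begin{cases}(-1)^d\,\sS_{(\nu_1-1,\dots,\nu_d-1,\,d,\,\nu_{d+1},\dots)}&\text{if }\nu_d>d,\\0&\text{if }\nu_d=d.\end{cases}
\end{equation}
The new partition has one more row and the same Durfee square. In particular $\sB_0$ is nilpotent in each positive degree.

\begin{proposition}\label{prop.origin}
For a homogeneous symmetric function $f$ with rational coefficients and $n\geqslant1$,
\[
 \omega\,\Theta_f\nabla\se_n\big|_{q=t=0}=\sum_{j\geqslant0}\sB_0^{\,j}\bigl(\omega(f)\,\se_n\bigr).
\]
\end{proposition}

\begin{proof}
We first show that for $b,k\geqslant1$,
\begin{equation}\label{eq.comm}
 \sum_{i=1}^b\sB_i\,\sB_0^{k-1}\,\sB_{b-i}=\sB_b\,\sB_0^k-\sB_0^k\,\sB_b.
\end{equation}
Equivalently, the same sum taken over $0\leqslant i\leqslant b-1$ vanishes. Its $i$-th term is the value of an alternating function at $(i-1,-2,\dots,-k,\,b-i-k-1)$. If $i>b-k$, the last entry repeats a middle one. On the range $0\leqslant i\leqslant b-k$, the involution $i\mapsto b-k-i$ exchanges the first and last entries. This proves~\eqref{eq.comm}.

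Let $\mathcal O$ be the ring of rational functions regular at $q=t=0$. Write $\Lambda_{\mathcal O}$ for the $\mathcal O$-span of the Schur functions of positive degree, and $\equiv$ for congruence modulo $(q,t)$. By~\eqref{eq.Db} we have $\omega D_b\,\omega\equiv\sB_{b_1}\cdots\sB_{b_m}$. Hence $\omega D_\nu1\equiv\sS_\nu$ for nonempty partitions $\nu$, and the elements $D_\nu1$ form an $\mathcal O$-basis of $\Lambda_{\mathcal O}$.

By (II), $\Delta_{\sP_k}D_\nu1=D\bigl(\partial_k(y^{\nu_1}z\cdots y^{\nu_m}z)\bigr)1$, so $\Delta_{\sP_k}$ preserves $\Lambda_{\mathcal O}$. Since $\partial_k(y^bz)=\sum_{i=1}^by^iz^ky^{b-i}z$, the Leibniz rule and~\eqref{eq.comm} give
\[
 \omega\,\Delta_{\sP_k}D_\nu1\equiv\bigl[\sB_{\nu_1}\cdots\sB_{\nu_m},\,\sB_0^k\bigr]1=(1-\sB_0^k)\,\sS_\nu.
\]
Thus $\omega\Delta'_{\sP_k}\omega\equiv-\sB_0^k$ on $\Lambda_{\mathcal O}$, and
\[
 \omega\sum_k(-s)^k\Delta'_{\se_k}\,\omega=\omega\exp\Bigl(-\sum_{k\geqslant1}s^k\Delta'_{\sP_k}/k\Bigr)\omega\equiv(1-s\sB_0)^{-1}.
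\]
In each degree both sides are polynomials in $s$, so $\omega\Pi\omega\equiv(1-\sB_0)^{-1}$. This operator is invertible, so $\Pi^{-1}$ also preserves $\Lambda_{\mathcal O}$. To finish, note that $f[X/M]\equiv f$, that $\omega\nabla\se_n=\omega D_{(1^n)}1\equiv\se_n$, and that $\sB_0\se_n=0$ by~\eqref{eq.B0}.
\end{proof}

\begin{theorem}\label{thm.three}
Let $f=\se_a\se_b\se_c$ or $f=\sS_{(a,b,c)'}$. In each of the following cases, the coefficient of $\sS_{\kappa'}$ in $\Theta_f\nabla\se_n$ has constant term $-1$:
\begin{itemize}
\item[(i)] $a\geqslant b\geqslant c\geqslant3$, $n\geqslant3$ and $\kappa=(a,b,c,3,1^{n-3})$;
\item[(ii)] $(a,b,c)=(4,4,3)$, $n\geqslant1$ and $\kappa=(3,3,3,3,1^{n-1})$.
\end{itemize}
In particular, \eqref{eq.conj} is false for every $n\geqslant1$.
\end{theorem}

\begin{proof}
In both cases $\kappa=(\kappa_1,\kappa_2,\kappa_3,3,1^p)$ has a Durfee square of side $3$. Put
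\[
 \nu=(\kappa_1+1,\kappa_2+1,\kappa_3+1,1^p).
\]
By~\eqref{eq.B0} we have $\sB_0\sS_\nu=-\sS_\kappa$, and no other Schur function is sent to $\pm\sS_\kappa$. No Schur function is sent to $\pm\sS_\nu$, because $\nu$ has a Durfee square of side $3$ and $\nu_4\neq3$. So by Proposition~\ref{prop.origin}, the constant term in question is
\[
 \langle\omega(f)\,\se_n,\sS_\kappa\rangle-\langle\omega(f)\,\se_n,\sS_\nu\rangle.
\]
The function $\omega(f)$ is $\sh_a\sh_b\sh_c$ or $\sS_{(a,b,c)}$. It involves only shapes with at most three rows, and it contains $\sS_{(a,b,c)}$ exactly once. By the Pieri rule, every shape in $\omega(f)\se_n$ has at most one cell in its fourth row, so the first scalar product is $0$. The only shape with at most three rows that arises from $\nu$ by removing a vertical strip of size $n$ is $(a,b,c)$. So the second scalar product is $1$.
\end{proof}

Theorems~\ref{thm.two} and~\ref{thm.three} together give the exact range. For each fixed $n\geqslant1$, the functions $\Theta_{\se_{k_1}}\cdots\Theta_{\se_{k_p}}\nabla\se_n$ are Schur positive for all $k_1,\dots,k_p\geqslant0$ if and only if $p\leqslant2$. Likewise, \eqref{eq.conj} holds for all partitions with at most $p$ columns if and only if $p\leqslant2$.

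\end{document}
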